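\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\wgd}{w.gl.dim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the Bazzoni--Glaz Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donadze and Thomas proved that a Gaussian ring has weak global dimension $0$, $1$ or $\infty$, as conjectured by Bazzoni and Glaz. We give a short proof which starts from the definition of a Gaussian ring and uses only the basic properties of $\Tor$.
\end{abstract}

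\maketitle

\section{Introduction}

Gaussian rings go back to the thesis of Tsang \cite{T}. They are the rings over which Gauss's lemma holds for the content $c(f)$, the ideal spanned by the coefficients of a polynomial $f$.

\begin{Definition}[Tsang, 1965 \cite{T}]
A commutative ring $R$ is \emph{Gaussian} if $c(fg)=c(f)c(g)$ for every pair $f,g\in R[X]$.
\end{Definition}

Among domains this condition singles out the Pr\"ufer domains, that is, those of weak global dimension at most one. Glaz \cite{G} showed more generally that a ring has weak global dimension at most one exactly when it is Gaussian and reduced. For non-reduced Gaussian rings the dimension was shown to be infinite by Osofsky \cite{O} in the arithmetical case, by Glaz \cite{G} in the coherent case, and by Bazzoni and Glaz \cite{BG} for local rings with nilpotent maximal ideal. This led to the following.

\begin{Conjecture}[Bazzoni--Glaz, 2007 \cite{BG}]
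If $R$ is Gaussian, then $\wgd R\in\{0,1,\infty\}$.
\end{Conjecture}

The conjecture was settled by Donadze and Thomas \cite{DT}. They first treat zero-dimensional local rings and then, separately, local rings whose nilradical has square zero. Both parts rely on a flatness theorem for the maximal ideal, and the second follows a non-zero $\Tor$ class through two successive localizations. Zhang \cite{Z} has since proved that a Gaussian ring has finitistic weak dimension at most two, extending a theorem of Couchot \cite{C} on arithmetical rings. His proof takes several lemmas of \cite{DT} as input and also uses two localizations. Zhang and Qi \cite{ZQ} obtain a related trichotomy by computing $\Tor$ groups explicitly. They require the nilradical to be a divided prime, which can fail in a local Gaussian ring.

In this note we prove the full conjecture (Theorem \ref{main}) without assuming any of these results. The strategy is as follows. Given $d\neq0$ with $d^2=0$, we localize once, at a prime minimal over $(0:d)$. Let $\m$ be the resulting maximal ideal, and suppose that the weak global dimension is finite. In two easy cases the residue field gives a contradiction. In the remaining case we build a direct limit $M$ such that every module $H=\Tor_n(N,M)$ satisfies $H=\m H$. Taking for $n$ the flat dimension of $M$, we then find a cyclic module $N$ with $H\ne0$ and $\m H=0$.

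Several ideas come from \cite{DT}: testing the highest $\Tor$ functor on cyclic modules (Lemmas 3.2 and 3.4 there), killing a map on $\Tor$ by factoring it through a principal ideal (Lemmas 4.2 and 6.8), and localizing at the radical of an annihilator (Lemma 6.7). A filtration by cyclic modules is used as in \cite{Z}. The direct limit is suggested by the device of tensoring with an idempotent ideal, familiar from almost ring theory \cite{GR} and used for chain rings in \cite{C}. What is new is the choice of the module $M$, together with the control that its annihilator gives over $N$. With these we need no flatness theorem and no analysis of the nilradical, and no $\Tor$ class has to survive a localization.

Section 2 derives the structure of local Gaussian rings from the definition. Section 3 contains three short lemmas, and Section 4 combines them to prove the conjecture.

All rings are commutative with identity. We write $(R,\m)$ for a local ring with maximal ideal $\m$, and $\fd M$ for the flat dimension of a module $M$. Thus $\wgd R$ is the supremum of $\fd M$ over all $R$-modules $M$.

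\section{Preliminary Results}

We use freely that $\Tor$ is $R$-linear and commutes with direct limits in each variable, and that $\wgd R$ is the supremum of $\wgd R_\p$ over the primes $\p$ of $R$. Clearing denominators shows that a localization of a Gaussian ring is Gaussian.

The next lemma is known. We include a proof to keep the note self-contained.

\begin{lemma}[Tsang \cite{T}, Bazzoni--Glaz \cite{BG}]\label{structure}
Let $R$ be a local Gaussian ring and put $D=\{x\in R\mid x^2=0\}$. Then
\begin{itemize}
\item[(i)] $D$ is an ideal and $D^2=0$;
\item[(ii)] the ideals containing $D$ form a chain;
\item[(iii)] if $ab=0$, then $a\in D$ or $b\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a,b\in R$ and $I=(a,b)$. Taking the content of $(a+bX)(b+aX)$ gives $I^2=(ab,a^2+b^2)$. Hence $(1-v)a^2-vb^2\in abR$ for some $v\in R$. One of $v$ and $1-v$ is a unit, so after interchanging $a$ and $b$ if necessary, $a^2+tab\in b^2R$ for some $t\in R$. Taking contents in
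\[
(b+aX)\bigl(b-(a+tb)X\bigr)=b^2-tb^2X-(a^2+tab)X^2
\]
now gives $I^2=b^2R$. Write $ab=rb^2$ and put $e=a-rb\in I$. Then $eb=0$, and $e^2=sb^2$ for some $s\in R$. Therefore $(e+bX)(eX-sb)=0$, and taking contents once more gives $e^2=0$. We have shown that
\[
a=rb+e,\qquad e\in D,\qquad ab=rb^2,\qquad a^2=r^2b^2 .
\]
If $a,b\in D$, it follows that $ab=0$, which proves (i). Since $a\in bR+D$, any two principal ideals of $R/D$ are comparable, which proves (ii). Finally $a^2=rab$, which proves (iii).
\end{proof}

\section{Three lemmas on local Gaussian rings}

In this section $(R,\m)$ is a local Gaussian ring and $D$ is as in Lemma \ref{structure}. For $a\in R$ we put
\[
\gen a=aR+D .
\]
These ideals form a chain, and $\gen a^2\subseteq aR$ because $D^2=0$.

The first lemma finds a cyclic module on which the highest $\Tor$ functor does not vanish.

\begin{lemma}\label{detect}
Let $M$ be a module with $1\le n=\fd M<\infty$, and put $T=\Tor_n(-,M)$.
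\begin{itemize}
\item[(i)] $T(I)=0$ for every ideal $I$ of $R$.
\item[(ii)] If $aM=0$, then $T(R/\gen b)\neq0$ for some $b\in R$ with $\gen a\subseteq\gen b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The functor $T$ is left exact, since $\Tor_{n+1}(-,M)=0$. So $T(I)$ embeds in $T(R)=0$.

(ii): Choose $N$ with $T(N)\neq0$. As $a$ kills $T(N)$, left exactness gives $T((0:_Na))\cong T(N)$, so we may assume $aN=0$. If a module has a finite filtration and $T$ vanishes on all the factors, then $T$ vanishes on the module. Replacing $N$ by $DN$ or $N/DN$, we may therefore assume $\gen aN=0$. Since $T$ commutes with direct limits, we may assume that $N$ is finitely generated and then, filtering again, that $N$ is cyclic.

Thus $N\cong R/I$ with $\gen a\subseteq I$. The ideals $\gen b$ with $\gen a\subseteq\gen b\subseteq I$ form a chain with union $I$. Hence $T(N)=\varinjlim T(R/\gen b)$, and one of the terms is non-zero.
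\end{proof}

The second lemma will show that $\m$ annihilates this $\Tor$ module.

\begin{lemma}\label{factor}
Suppose that $\gen b^2$ contains an element $d$ with $\sqrt{(0:d)}=\m$. Then for each $c\in\m$, multiplication by $c$ on $R/\gen b$ factors through an ideal of $R$.
\end{lemma}

\begin{proof}
If $c\in\gen b$, the map is zero. Otherwise $b\in\gen c$, and after changing $b$ by an element of $D$ we may write $b=ch$. Note that $b\notin D$, since $\gen b^2$ contains $d\ne0$.

Let $j\geq0$ be the largest integer with $c^jd\neq0$. Since $d\in\gen b^2\subseteq bR\subseteq hR$, we can write $c^jd=hx$ with $x\in R$. Then
\[
bx=0\qquad\text{and}\qquad hx\neq0 .
\]
Lemma \ref{structure}(iii) gives $x\in D$, so $\gen b\subseteq(0:x)$. As $h\notin(0:x)$, Lemma \ref{structure}(ii) gives $(0:x)\subseteq\gen h$, so $c\,(0:x)\subseteq\gen b$. Hence the homomorphisms
\[
R/\gen b\longrightarrow xR\longrightarrow R/\gen b,\qquad r+\gen b\longmapsto rx\longmapsto rc+\gen b,
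\]
are well defined. Their composite is multiplication by $c$.
\end{proof}

The third lemma supplies a module $M$ for which no non-zero $\Tor$ module is annihilated by $\m$.

\begin{lemma}\label{limit}
Suppose that $\m/D$ is not a principal ideal of $R/D$, and let $a\in\m\setminus D$. Then there is a non-flat module $M$ such that $aM=0$ and
\[
\Tor_n(N,M)=\m\Tor_n(N,M)\quad\text{for all modules $N$ and all $n$.}
\]
\end{lemma}

\begin{proof}
Put $a_0=a$ and choose successively $a_i\in\m\setminus\gen{a_{i-1}}$. Then $\gen{a_{i-1}}\subsetneq\gen{a_i}$, so $a_{i-1}\equiv c_ia_i\pmod D$ with $c_i\in\m$. Define
\[
M=\varinjlim\bigl(R/\gen a\xrightarrow{\ c_1\ }R/\gen a\xrightarrow{\ c_2\ }R/\gen a\xrightarrow{\ c_3\ }\cdots\bigr).
\]
Clearly $\gen aM=0$. We have $a\equiv c_1\cdots c_ia_i\pmod D$. If $c_1\cdots c_i$ belonged to $\gen a$, we would get $a\in a\m+D$ and hence $a\in D$. So the generator of the first term survives in the limit, and $M\neq0$. If $M$ were flat, Lemma \ref{structure}(iii) would give
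\[
M=(0:_Ma)=(0:a)M\subseteq DM=0 .
\]
Thus $M$ is not flat.

Finally, $\Tor_n(N,M)$ is the direct limit of copies of $\Tor_n(N,R/\gen a)$ along the multiplications by $c_1,c_2,\dots$. An element coming from the $i$th copy is $c_i$ times an element coming from the next one, so it lies in $\m\Tor_n(N,M)$.
\end{proof}

\section{Proof of the Bazzoni--Glaz Conjecture}

\begin{theorem}[Donadze--Thomas \cite{DT}]\label{main}
Let $R$ be a Gaussian ring. Then $\wgd R\le1$ if $R$ is reduced, and $\wgd R=\infty$ otherwise.
\end{theorem}

\begin{proof}
If $R$ is reduced, then $D=0$ in each $R_\p$, so $R_\p$ is a valuation domain by Lemma \ref{structure}. Its finitely generated ideals are free, and therefore $\wgd R\le1$.

Now suppose that $R$ is not reduced and that $\wgd R<\infty$. Choose $d\neq0$ with $d^2=0$. Localizing at a prime minimal over $(0:d)$, we may assume that $(R,\m)$ is local and that
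\[
0\ne d\in D,\qquad \sqrt{(0:d)}=\m .
\]
The residue field $k=R/\m$ is not flat, since $dR\otimes k\cong k$ maps to zero in $R\otimes k$. Thus $1\le\fd k<\infty$. We reach a contradiction in each of three cases.

\smallskip
{\bf Case 1.} $\m=\gen a$ for some $a$.

The last non-zero term of $d,ad,a^2d,\dots$ is killed by $a$ and by $D$, so $k$ is isomorphic to an ideal of $R$. Apply Lemma \ref{detect} to $M=k$. Part (i) gives $T(k)=0$. Part (ii) gives $T(k)\neq0$, because $\m$ is the only proper ideal containing $\gen a$.

\smallskip
{\bf Case 2.} $\m d=0$ and $d\notin\m^2$.

Here $dR\cong k$ embeds in the vector space $\m/\m^2$, so it is a direct summand of $\m$. This gives $\fd k\le\fd\m=\fd k-1$, which is impossible.

\smallskip
{\bf Case 3.} Neither of the previous cases holds.

We may assume $d\in\m^2$. Indeed, if $d\notin\m^2$, then $\m d\neq0$ and we replace $d$ by a non-zero element of $\m d$, whose annihilator still has radical $\m$. Since $\m$ is the union of the chain of ideals $\gen a$ with $a\in\m$, we have $d\in\gen a^2$ for some $a\in\m$. Moreover $a\notin D$, because $d\neq0$.

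Take $M$ as in Lemma \ref{limit} and put $n=\fd M$, so that $1\le n<\infty$. By Lemma \ref{detect}(ii) there is an element $b$ with $\gen a\subseteq\gen b$ and
\[
H=\Tor_n(R/\gen b,M)\neq0 .
\]
Since $d\in\gen b^2$, Lemmas \ref{factor} and \ref{detect}(i) show that $\m H=0$. But $H=\m H$ by Lemma \ref{limit}, a contradiction.
\end{proof}

\end{document}
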